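\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dBang}{\textsf{dBang}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\oc}{{!}}
\newcommand{\der}{\mathsf{der}\,}
\newcommand{\es}[2]{[#1\backslash #2]}
\newcommand{\is}[2]{\{#1\backslash #2\}}
\newcommand{\pl}[1]{\langle #1\rangle}
\newcommand{\hole}{\diamond}
\newcommand{\Lc}{\mathtt{L}}
\newcommand{\Fc}{\mathtt{F}}
\newcommand{\Tc}{\mathtt{T}}
\newcommand{\Ec}{\mathtt{E}}
\newcommand{\emp}{[\,]}
\newcommand{\reds}{\to_{\mathtt{S}}^{*}}
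\newcommand{\redF}{\to_{\mathtt{F}}}
\newcommand{\fv}{\mathrm{fv}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rn}[1]{\textsf{(#1)}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\title{Meaningfulness and Genericity through Realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kesner, Arrial and Guerrieri characterized the meaningful terms of the distant Bang calculus by typability and inhabitation in a non-idempotent intersection type system. We give a short, self-contained proof of their theorem that uses no normalization theorem, no measure on derivations and no analysis of normal forms. We read types as sets of terms and observe that a typing satisfied by a meaningless term is satisfied by every term. The same observation gives surface genericity in a few lines. Consistency of the theory $\Hh$ equating all meaningless terms follows, as does the existence of a unique maximal consistent extension of $\Hh$.
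\end{abstract}

\section{Introduction}

Call-by-name and call-by-value can be studied together in a calculus where computations are suspended and resumed explicitly. A property is then proved once and transported to both evaluation mechanisms. This paper simplifies the proofs in one such development, the theory of meaningful terms of Kesner, Arrial and Guerrieri~\cite{KAG24}.

\head{The distant Bang calculus.}
The Bang calculus of Ehrhard and Guerrieri~\cite{EG16} is an untyped relative of Levy's call-by-push-value~\cite{Levy99}. A bang $\oc t$ suspends $t$, a dereliction resumes it, and only suspended terms can be copied or discarded. Bucciarelli, Kesner, R\'ios and Viso~\cite{BKRV23} introduced the variant \dBang, which has explicit substitutions and reduction at a distance. They equipped it with a system $\B$ of non-idempotent intersection types, in the tradition of~\cite{Gar94,dC18}.

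\head{Meaningfulness and Genericity.}
In the $\lambda$-calculus the meaningful terms are the solvable ones~\cite{Wad76,Bar84}. The choice is supported by \emph{genericity}: an unsolvable subterm of a solvable term can be replaced by anything without destroying solvability. In \dBang, a term is \emph{meaningful} if it evaluates to a bang once suitable terms are supplied for its variables and as its arguments. Typability does not guarantee this. The term $xx$ is typable, but it asks for $x$ to be both a function and a bang. The main theorem of~\cite{KAG24} says that a term is meaningful exactly when it has a \emph{testable} typing, one in which the types of all variables and arguments are inhabited. This form of characterization is due to Bucciarelli, Kesner and Ronchi Della Rocca~\cite{BKR21}, who obtained it for a calculus with pair patterns.

\head{State of the Art.}
The proof in~\cite{KAG24} imports two results: typings are invariant under reduction, and typable terms are surface normalizing. The second is proved in~\cite{BKRV23} by following the size of a derivation through substitution and reduction. Given a testable typing, the proof builds a typed testing context in two stages, normalizes the resulting term, and classifies the normal forms typable in the empty environment. The converse follows a derivation from the root of a testing context to its hole. Genericity needs a further lemma, which propagates testability through whole derivations. Chardonnet, Chouquet and Kerinec~\cite{CCK26} have since developed Taylor expansion and approximation trees for \dBang, and refer to~\cite{KAG24} for these results. We know of no other proof of them.

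For the $\lambda$-calculus, Takahashi~\cite{Tak94} gave a short syntactic proof of genericity. Call-by-value is treated in~\cite{AL24,AGK24}. Closest to our argument is Ghilezan's proof~\cite{Ghi01}, which uses the fact that unsolvable terms are bottom elements for intersection typing. This fact fails in system $\B$, where a meaningless term may have typings that other terms lack.

\head{Our Contributions.}
We recover this fact by passing from derivable typings to \emph{valid} ones. Each type denotes a set of terms, and each typing rule is sound by a one-line check. Validity then obeys a dichotomy (Lemma~\ref{lem:dichotomy}):
\begin{quote}
\emph{either a typing is valid for every term, or it is valid only for meaningful terms.}
\end{quote}
Testable typings are of the second kind, which is the hard half of the characterization (Theorem~\ref{thm:main}). Soundness and the dichotomy thus replace the normalization theorem, the classification of normal forms and the two-stage construction of a typed testing context. They also prove surface genericity (Corollary~\ref{cor:generic}) without any propagation lemma. This is needed, since that lemma, as stated in the arXiv version of~\cite{KAG24}, has a counterexample (Example~\ref{ex:propagation}).

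Interpreting types as sets of terms is Tait's method~\cite{Tait67}, applied to intersection types in Krivine's book~\cite{Kri93} and to call-by-push-value by Ehrhard~\cite{Ehr16}. Our contribution is its use, through the dichotomy, for testability and genericity. From the earlier proof we keep the walk along a testing context and the invariance of typings, in its plain form without sizes. Both are proved here, and no result from the literature is assumed.

\head{Roadmap.}
Section~\ref{sec:calculus} presents the calculus and its types. Section~\ref{sec:meaningful} proves the characterization. Section~\ref{sec:generic} treats genericity and the theories $\Hh$ and $\Hh^*$, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:invariance} contains the standard proof of invariance.

\section{The \dBang-Calculus}\label{sec:calculus}

\subsection{Syntax and Operational Semantics}

\textbf{Terms} are generated by
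\[
t,u,s \;::=\; x \mid t\,u \mid \lambda x.t \mid \oc t \mid \der t \mid t\es{x}{u}.
\]
Both $\lambda x.t$ and the explicit substitution $t\es{x}{u}$ bind $x$ in $t$. We work up to $\alpha$-conversion and write $t\is{x}{u}$ for capture-avoiding substitution. A \textbf{substitution} $\theta$ maps variables to terms and moves only finitely many of them. Its simultaneous, capture-avoiding action on $t$ is written $t\theta$. The substitution $\theta_{x\mapsto u}$ sends $x$ to $u$ and agrees with $\theta$ elsewhere.

A \textbf{full context} $\Fc$ is a term with exactly one hole $\hole$. Filling the hole with $t$, possibly capturing variables, gives $\Fc\pl{t}$. A \textbf{surface context} is a full context whose hole is not under a bang. \textbf{List contexts} are given by $\Lc ::= \hole \mid \Lc\es{x}{t}$. There are three rewrite rules:
\[
\Lc\pl{\lambda x.t}\,u \mapsto \Lc\pl{t\es{x}{u}}
\qquad
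t\es{x}{\Lc\pl{\oc u}} \mapsto \Lc\pl{t\is{x}{u}}
\qquad
\der \Lc\pl{\oc t} \mapsto \Lc\pl{t}
\]
where $\Lc$ captures no free variable of $u$ in the first rule, and none of $t$ in the second. \textbf{Surface reduction} $\to_{\mathtt S}$ and \textbf{full reduction} $\redF$ are the closures of these rules under surface and full contexts respectively. Taking $\Lc=\hole$ and renaming $x$ to a fresh variable, we get
\begin{equation}\label{eq:beta}
((\lambda x.t)\theta)\,\oc v \;\reds\; t\theta_{x\mapsto v},
\qquad\qquad
(t\es{x}{u})\theta \;\reds\; t\theta_{x\mapsto v}\quad\text{if } u\theta\reds\oc v .
\end{equation}

\subsection{Quantitative Typing System}

\textbf{Types} and \textbf{multitypes} are generated by
\[
\sigma,\tau \;::=\; \alpha \mid M \mid M\to\sigma
\qquad\qquad
M,N \;::=\; [\sigma_i]_{i\in I}\quad(I\text{ finite}),
\]
where $\alpha$ is a type variable and $[\sigma_i]_{i\in I}$ is a multiset. An \textbf{environment} $\Gamma$ assigns a multitype to each variable, and its domain $\dom(\Gamma)=\{x\mid\Gamma(x)\neq\emp\}$ is finite. We write $\emptyset$ for the environment with empty domain and $\Gamma+\Delta$ for pointwise multiset union. The notation $\Gamma,x:M$ presupposes $x\notin\dom(\Gamma)$. A \textbf{typing} is a pair $(\Gamma;\sigma)$. A term $t$ \emph{has} this typing if the judgment $\Gamma\vdash t:\sigma$ is derivable in system $\B$ (Figure~\ref{fig:B}). The case $I=\emptyset$ of \rn{bg} gives $\emptyset\vdash\oc t:\emp$ for every $t$.

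\begin{figure}[t]
\[
\frac{}{x:[\sigma]\vdash x:\sigma}\,\rn{var}
\qquad
\frac{(\Gamma_i\vdash t:\sigma_i)_{i\in I}}{\sum_{i\in I}\Gamma_i\vdash \oc t:[\sigma_i]_{i\in I}}\,\rn{bg}
\qquad
\frac{\Gamma\vdash t:[\sigma]}{\Gamma\vdash\der t:\sigma}\,\rn{der}
\]
\[
\frac{\Gamma\vdash t:M\to\sigma\qquad\Delta\vdash u:M}{\Gamma+\Delta\vdash t\,u:\sigma}\,\rn{app}
\qquad
\frac{\Gamma,x:M\vdash t:\sigma}{\Gamma\vdash\lambda x.t:M\to\sigma}\,\rn{abs}
\]
\[
\frac{\Gamma,x:M\vdash t:\sigma\qquad\Delta\vdash u:M}{\Gamma+\Delta\vdash t\es{x}{u}:\sigma}\,\rn{es}
\]
\caption{The rules of system $\B$~\cite{BKRV23}.}\label{fig:B}
\end{figure}

The following property is known~\cite{BKRV23,AGK23}. We prove it in Appendix~\ref{app:invariance}.

\begin{theorem}[Invariance]\label{thm:invariance}
If $t\redF u$, then $t$ and $u$ have the same typings.
\end{theorem}

\section{Meaningfulness by Typability and Inhabitation}\label{sec:meaningful}

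We begin with the two notions of~\cite{KAG24} that are to be compared.

\begin{definition}
\textbf{Testing contexts} are given by $\Tc ::= \hole \mid \Tc\,s \mid (\lambda x.\Tc)\,s$. A term $t$ is \textbf{meaningful} if $\Tc\pl{t}\reds\oc u$ for some $\Tc$ and $u$, and \textbf{meaningless} otherwise.
\end{definition}

\begin{definition}
A type $\sigma$ is \textbf{inhabited} if $\emptyset\vdash s:\sigma$ for some $s$. Let $\sigma=M_1\to\dots\to M_n\to\tau$, where $n\geq0$ and $\tau$ is not an arrow. The \textbf{inputs} of the typing $(\Gamma;\sigma)$ are $M_1,\dots,M_n$ and all the multitypes $\Gamma(x)$. A typing is \textbf{testable} if all its inputs are inhabited.
\end{definition}

Since $\emp$ is inhabited, the variables outside $\dom(\Gamma)$ impose no condition.

\begin{remark}\label{rem:tests}
If $(t\theta)\,s_1\cdots s_n$ is meaningful, so is $t$. Indeed, testing contexts are surface contexts and are closed under composition. Hence $t$ is meaningful whenever $t\,s$ is. The same holds for $t\is{x}{u}$, which is a surface reduct of $(\lambda x.t)\,\oc u$. Finally, any $\theta$ acts as a sequence of such unary substitutions: rename the variables it moves to fresh ones, then substitute for these one at a time.
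\end{remark}

We now interpret types by sets of terms, which need be neither closed nor typable.

\begin{definition}
The set $\R(\sigma)$ of \textbf{realizers} of $\sigma$ is defined by induction on $\sigma$:
\begin{align*}
\R(\alpha)&=\emptyset,\\
\R(M)&=\{t\mid t\reds\oc v\text{ for some }v\in\V(M)\},\\
\R(M\to\sigma)&=\{t\mid t\,\oc v\in\R(\sigma)\text{ for all }v\in\V(M)\},
\end{align*}
where $\V(M)=\{v\mid v\in\R(\tau)\text{ for all }\tau\in M\}$. We write $\theta\models\Gamma$ if $\theta(x)\in\V(\Gamma(x))$ for all $x$. The typing $(\Gamma;\sigma)$ is \textbf{valid} for $t$, written $\Gamma\models t:\sigma$, if $t\theta\in\R(\sigma)$ whenever $\theta\models\Gamma$.
\end{definition}

The set $\V(\emp)$ contains all terms, and $\theta\models\Gamma+\Delta$ holds iff $\theta\models\Gamma$ and $\theta\models\Delta$. Each $\R(\sigma)$ is \emph{closed under expansion}: if $t\reds t'\in\R(\sigma)$, then $t\in\R(\sigma)$. This is clear when $\sigma$ is not an arrow, and follows by induction for arrows because $t\,\oc v\reds t'\,\oc v$.

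\begin{lemma}[Soundness]\label{lem:sound}
Every rule of system $\B$ holds with $\models$ in place of $\vdash$. Consequently, $\Gamma\vdash t:\sigma$ implies $\Gamma\models t:\sigma$.
\end{lemma}

\begin{proof}
We use the notation of Figure~\ref{fig:B}. Assume that the premises are valid and that $\theta$ satisfies the environment of the conclusion. In the last four cases we conclude by closure under expansion.
\begin{description}\itemsep0pt
\item[\rn{var}] We have $\theta(x)\in\V([\sigma])=\R(\sigma)$.
\item[\rn{bg}] We have $t\theta\in\R(\sigma_i)$ for all $i\in I$, so $\oc(t\theta)\in\R([\sigma_i]_{i\in I})$.
\item[\rn{der}] We have $t\theta\reds\oc v$ with $v\in\R(\sigma)$, so $(\der t)\theta\reds v\in\R(\sigma)$.
\item[\rn{app}] We have $u\theta\reds\oc v$ with $v\in\V(M)$, so $(t\,u)\theta\reds (t\theta)\,\oc v\in\R(\sigma)$.
\item[\rn{abs}] If $v\in\V(M)$, then $\theta_{x\mapsto v}\models\Gamma,x:M$, so $((\lambda x.t)\theta)\,\oc v\reds t\theta_{x\mapsto v}\in\R(\sigma)$ by~\eqref{eq:beta}.
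\item[\rn{es}] We have $u\theta\reds\oc v$ with $v\in\V(M)$, so $(t\es{x}{u})\theta\reds t\theta_{x\mapsto v}\in\R(\sigma)$ by~\eqref{eq:beta}.\qedhere
\end{description}
\end{proof}

Call a typing \textbf{vacuous} if $\V(M)=\emptyset$ for one of its inputs $M$.

\begin{lemma}[Dichotomy]\label{lem:dichotomy}
A vacuous typing is valid for every term. A non-vacuous typing is valid only for meaningful terms.
\end{lemma}

\begin{proof}
Let $\sigma=M_1\to\dots\to M_n\to\tau$ with $\tau$ not an arrow. By definition, $\Gamma\models t:\sigma$ means that
\[
(t\theta)\,\oc v_1\cdots\oc v_n\in\R(\tau)\qquad\text{for all }\theta\models\Gamma\text{ and }v_1\in\V(M_1),\dots,v_n\in\V(M_n).
\]
If $(\Gamma;\sigma)$ is vacuous, there is no such choice of $\theta,v_1,\dots,v_n$, so the condition holds for every $t$. Otherwise there is one. As $\tau$ is not an arrow, every element of $\R(\tau)$ surface-reduces to a bang. So if the condition holds, $t$ is meaningful by Remark~\ref{rem:tests}.
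\end{proof}

It remains to relate inhabitation to the sets $\V(M)$.

\begin{lemma}[Inhabitation]\label{lem:inh}\leavevmode
\begin{enumerate}\itemsep0pt
\item If $M$ is inhabited, then $\V(M)\neq\emptyset$ and every submultiset of $M$ is inhabited by a bang. In particular, testable typings are not vacuous.
\item If $\Delta\vdash s:M$ and every $\Delta(x)$ is inhabited, then $M$ is inhabited.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\emptyset\vdash s:M$. Lemma~\ref{lem:sound}, with the identity substitution, gives $s\reds\oc v$ with $v\in\V(M)$. By Theorem~\ref{thm:invariance}, $\emptyset\vdash\oc v:M$. This derivation ends with \rn{bg}, and by dropping premises we obtain any submultiset of $M$.

(2) Let $\dom(\Delta)=\{x_1,\dots,x_k\}$ and $\emptyset\vdash s_j:\Delta(x_j)$ for each $j$. Applying \rn{es} $k$ times gives $\emptyset\vdash s\es{x_1}{s_1}\cdots\es{x_k}{s_k}:M$.
\end{proof}

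\begin{theorem}[Logical Characterization]\label{thm:main}
A term is meaningful if and only if it has a testable typing in system $\B$.
\end{theorem}

\begin{proof}
$(\Leftarrow)$ A testable typing of $t$ is valid for $t$ (Lemma~\ref{lem:sound}) and is not vacuous (Lemma~\ref{lem:inh}.1). So $t$ is meaningful (Lemma~\ref{lem:dichotomy}).

$(\Rightarrow)$ Let $\Tc\pl{t}\reds\oc u$. By Theorem~\ref{thm:invariance}, $\Tc\pl{t}$ has the testable typing $(\emptyset;\emp)$, since $\oc u$ does. Now $\Tc\pl{t}$ is obtained from $t$ by repeating the operations $r\mapsto\lambda x.r$ and $r\mapsto r\,s$. It therefore suffices to show that $r$ has a testable typing whenever $\lambda x.r$ or $r\,s$ has one.
\begin{itemize}\itemsep0pt
\item A typing $(\Gamma;M\to\sigma)$ of $\lambda x.r$ comes from the typing $(\Gamma,x:M\,;\sigma)$ of $r$, which has the same inputs.
\item A testable typing $(\Gamma+\Delta;\sigma)$ of $r\,s$ comes from $\Gamma\vdash r:M\to\sigma$ and $\Delta\vdash s:M$. All $\Gamma(x)$ and $\Delta(x)$ are inhabited by Lemma~\ref{lem:inh}.1, and so $M$ is inhabited by Lemma~\ref{lem:inh}.2. Hence $(\Gamma;M\to\sigma)$ is testable.\qedhere
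\end{itemize}
\end{proof}

\begin{example}\label{ex:meaningless}
The term $\bot:=(\oc z)\,z$ is untypable, because a bang has no arrow type. It is therefore meaningless. The terms $xx$ and $\lambda x.xx$ are typable, but each of their typings has an input of the form $[M\to\sigma,M]$. If this input were inhabited, it would be inhabited by a bang $\oc v$, with $\emptyset\vdash v:M\to\sigma$ and $\emptyset\vdash v:M$. By Lemma~\ref{lem:sound}, $v$ would reduce to a bang, which by Theorem~\ref{thm:invariance} would have an arrow type. So both terms are meaningless.
\end{example}

\section{Typed and Surface Genericity}\label{sec:generic}

The typed form of genericity in~\cite{KAG24} concerns derivations in which \emph{every} judgment has a testable typing. We call them \textbf{hereditarily testable}.

\begin{theorem}[Typed Genericity]\label{thm:typed}
Let $t$ be meaningless and $\Fc$ be a full context. If $\Gamma\vdash\Fc\pl{t}:\sigma$ has a hereditarily testable derivation, then so does $\Gamma\vdash\Fc\pl{u}:\sigma$, for every $u$.
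\end{theorem}

\begin{proof}
By induction on $\Fc$. The case $\Fc=\hole$ is excluded by Theorem~\ref{thm:main}. Otherwise, apply the induction hypothesis to those premises of the last rule whose subject contains the hole, and apply the rule again.
\end{proof}

In the arXiv version of~\cite{KAG24}, surface genericity is deduced from this theorem and the first lemma of Section~4 of that paper. The lemma states that any derivation with a testable conclusion is hereditarily testable. It fails at rule \rn{bg}.

\begin{example}\label{ex:propagation}
The judgment $\emptyset\vdash\oc(\lambda x.x):[[\alpha]\to\alpha]$ has a testable typing, whose only input is $\emp$. Its premise $\emptyset\vdash\lambda x.x:[\alpha]\to\alpha$ has the input $[\alpha]$, which is not inhabited since $\V([\alpha])=\emptyset$.

Nor is a testable conclusion enough for Theorem~\ref{thm:typed}. Let $\rho$ be a type of the meaningless term $\lambda x.xx$. Then $\oc(\lambda x.xx)$ has the testable typing $(\emptyset;[\rho])$, and $\oc\bot$ does not.
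\end{example}

So replacing a meaningless subterm can destroy a derivation. It cannot destroy validity, and for this no hypothesis on the derivation is needed.

\begin{theorem}[Semantic Genericity]\label{thm:semantic}
Let $t$ be meaningless and $\Fc$ be a full context. If $\Gamma\vdash\Fc\pl{t}:\sigma$, then $\Gamma\models\Fc\pl{u}:\sigma$ for every $u$.
\end{theorem}

\begin{proof}
By induction on $\Fc$. If $\Fc=\hole$, the typing is valid for the meaningless term $t$ by Lemma~\ref{lem:sound}. By Lemma~\ref{lem:dichotomy} it is vacuous, and hence valid for $u$. Otherwise, put $u$ in place of $t$ in the hole throughout the last rule of the derivation. The premises whose subject contains the hole are valid by the induction hypothesis, and the others by Lemma~\ref{lem:sound}. The rule preserves validity, again by Lemma~\ref{lem:sound}.
\end{proof}

\begin{corollary}[Surface Genericity]\label{cor:generic}
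Let $t$ be meaningless and $\Fc$ be a full context. If $\Fc\pl{t}$ is meaningful, then $\Fc\pl{u}$ is meaningful for every $u$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $\Fc\pl{t}$ has a testable typing. This typing is valid for $\Fc\pl{u}$ (Theorem~\ref{thm:semantic}) and is not vacuous (Lemma~\ref{lem:inh}.1), so Lemma~\ref{lem:dichotomy} applies.
\end{proof}

A \textbf{theory} is an equivalence on terms that contains $\redF$ and is closed under full contexts. It is \textbf{consistent} if it leaves some two terms unrelated. Let $\Hh$ be the least theory equating all meaningless terms. Let $\Hh^*$ relate $t$ and $u$ when, for every full context $\Fc$, the terms $\Fc\pl{t}$ and $\Fc\pl{u}$ are both meaningful or both meaningless. The maximality argument below is the usual one~\cite{Bar84,KAG24}.

\begin{theorem}[Consistency and Maximality]\label{thm:theories}
The theory $\Hh$ is consistent, and $\Hh^*$ is the unique maximal consistent theory containing it.
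\end{theorem}

\begin{proof}
The relation $\Hh^*$ is an equivalence closed under full contexts, and it contains $\redF$ by Theorems~\ref{thm:invariance} and~\ref{thm:main}. It equates all meaningless terms by Corollary~\ref{cor:generic}, so it contains $\Hh$. It separates $\oc z$ from $\bot$, so both theories are consistent.

Now let $\equiv$ be a theory that contains $\Hh$ and is not contained in $\Hh^*$. We show that it is inconsistent. There are $t\equiv u$ and $\Fc$ such that $\Fc\pl{t}$ is meaningful and $\Fc\pl{u}$ is not. Choose $\Tc$ with $\Tc\pl{\Fc\pl{t}}\reds\oc v$. Since testing contexts compose, $\Tc\pl{\Fc\pl{u}}$ is meaningless. Thus $\oc v\equiv\Tc\pl{\Fc\pl{t}}\equiv\Tc\pl{\Fc\pl{u}}\equiv\bot$. For any term $s$ and any $x\notin\fv(s)$ we obtain
\[
s\;\equiv\; s\es{x}{\oc v}\;\equiv\; s\es{x}{\bot}\;\equiv\;\bot,
\]
where the last step holds because $s\es{x}{\bot}$ is untypable, hence meaningless.
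\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}

One interpretation of types proves both the logical characterization and surface genericity for \dBang. A testable typing has realizers for all its inputs, and these form a test that the term passes. A typing of a meaningless term has an input without realizers, so it constrains nothing.

We have not revisited the transfer of meaningfulness and genericity to call-by-name and call-by-value. In~\cite{KAG24}, that transfer uses the theory of meaningfulness for \dBang\ only through the statements of Theorem~\ref{thm:main} and Corollary~\ref{cor:generic}, so the present proofs can be substituted there. We leave open whether a binary version of the interpretation gives stratified genericity~\cite{AGK24} for \dBang, and whether the dichotomy adapts to the pattern calculus of~\cite{BKR21}.

\appendix

\section{Proofs of Section~\ref{sec:calculus}}\label{app:invariance}

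Write $t\approx u$ if $t$ and $u$ have the same typings. Each term constructor has exactly one typing rule, whose premises type its immediate subterms. Hence $\approx$ is closed under full contexts. Inspection of the rules also shows that $\Gamma\vdash t:\sigma$ implies $\dom(\Gamma)\subseteq\fv(t)$.

\begin{lemma}[Substitution]\label{lem:subst}
For all terms $t$ and $u$, we have $t\es{x}{\oc u}\approx t\is{x}{u}$.
\end{lemma}

\begin{proof}
We may assume that $x\notin\fv(u)$ and that no bound variable of $t$ lies in $\fv(u)\cup\{x\}$. By \rn{es} and \rn{bg}, $\Gamma\vdash t\es{x}{\oc u}:\sigma$ holds iff there are derivations of
\begin{equation}\label{eq:star}
\Gamma_0,x:[\sigma_i]_{i\in I}\vdash t:\sigma
\quad\text{and}\quad
(\Delta_i\vdash u:\sigma_i)_{i\in I},
\qquad\text{with }\Gamma=\Gamma_0+\textstyle\sum_{i\in I}\Delta_i .
\end{equation}
We show by induction on $t$ that this is equivalent to $\Gamma\vdash t\is{x}{u}:\sigma$.

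If $t=x$, then \eqref{eq:star} forces $\Gamma_0=\emptyset$ and $[\sigma_i]_{i\in I}=[\sigma]$, so it amounts to $\Gamma\vdash u:\sigma$. If $t$ is another variable, then \eqref{eq:star} forces $I=\emptyset$, so it amounts to $\Gamma\vdash t:\sigma$.

Otherwise $t$ and $t\is{x}{u}$ have the same outermost constructor, and are typed by the same rule. The environment of its conclusion is the sum of those of its premises, after removing the variable $y$ bound by the constructor, if there is one.
\begin{itemize}\itemsep0pt
\item Given \eqref{eq:star}, the multitype $[\sigma_i]_{i\in I}$ is therefore the union of the multitypes of $x$ in the premises. Partition $I$ accordingly, apply the induction hypothesis to each premise, and apply the rule again.
\item Conversely, given a derivation for $t\is{x}{u}$, apply the induction hypothesis to each premise. Apply the rule to the resulting derivations for the subterms of $t$, and take for $I$ the disjoint union of the resulting index sets.
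\end{itemize}
In both directions the rule still applies. The types in the premises are unchanged, and so is the multitype of $y$, because $\dom(\Delta_i)\subseteq\fv(u)$ and $y\notin\fv(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
We have $(\lambda x.t)\,u\approx t\es{x}{u}$, since both sides are typed from the premises $\Gamma,x:M\vdash t:\sigma$ and $\Delta\vdash u:M$. We also have $\der\oc t\approx t$, by \rn{der} and \rn{bg}.

Next, let $\Ec$ be one of the contexts $\hole\,s$, \ $s\es{x}{\hole}$ and $\der\hole$, and let $y$ not be free in $\Ec$. Then $\Ec\pl{t\es{y}{r}}\approx\Ec\pl{t}\es{y}{r}$. Indeed, both sides are typed from the same premises for $t$, $r$ and (if present) $s$, by applying \rn{es} and the rule for $\Ec$ in one order or the other. The order is irrelevant because the premise for $s$ contributes nothing to the multitype of $y$. Iterating, $\Ec\pl{\Lc\pl{t}}\approx\Lc\pl{\Ec\pl{t}}$ whenever $\Lc$ captures no free variable of $\Ec$. With Lemma~\ref{lem:subst}, this gives
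\[
\begin{array}{rcccl}
\Lc\pl{\lambda x.t}\,u &\approx& \Lc\pl{(\lambda x.t)\,u} &\approx& \Lc\pl{t\es{x}{u}},\\[2pt]
t\es{x}{\Lc\pl{\oc u}} &\approx& \Lc\pl{t\es{x}{\oc u}} &\approx& \Lc\pl{t\is{x}{u}},\\[2pt]
\der\Lc\pl{\oc t} &\approx& \Lc\pl{\der\oc t} &\approx& \Lc\pl{t}.
\end{array}
\]
So $\approx$ contains the three rewrite rules. Being closed under full contexts, it contains $\redF$.
\end{proof}

\end{document}
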